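\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmmain}{Theorem~\ref{thm:ball}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\rL}{r\mathcal{L}}

\title[The relative $\Lc$-invariant of a rational homology ball]{The relative $\Lc$-invariant of a rational homology ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Castro, Islambouli, Miller and Tomova that $B^4$ is the only rational homology ball whose relative $\Lc$-invariant vanishes. An Euler characteristic count shows that a genus-$g$ diagram realizing the invariant consists of $g$ dual pairs of curves. The path in the cut complex orders these pairs so that they can be pulled apart by handleslides, each of which removes one crossing and creates none.
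\end{abstract}

\maketitle

\section{Introduction}

In this paper, we study the vanishing of the \emph{relative $\Lc$-invariant} $\rL(X)$ of a smooth, compact, orientable $4$-manifold $X$ with connected boundary. Castro, Islambouli, Miller and Tomova~\cite{CIMT} defined this invariant using paths in the cut complex of a trisection surface, and proved that it recognizes the $4$-ball among rational homology balls. We give a simpler proof of their theorem.

\begin{thmmain}
A rational homology ball $X$ has $\rL(X)=0$ if and only if it is diffeomorphic to $B^4$.
\end{thmmain}

The closed counterpart is due to Kirby and Thompson~\cite{KT}, who classified the closed $4$-manifolds with $\Lc=0$; see~\cite{Ogawa,ANO} for other small values. In the closed theory, as formulated in~\cite[Section 2.3]{ANO}, a \emph{good} pair of cut systems is a pair in standard position. In~\cite{CIMT} a good pair need only be joined by a path of the right length, which allows extra intersections. We work with this weaker requirement, and we do not use the closed classification.

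The proof in~\cite[Theorem 4.5]{CIMT} first identifies $\partial X$ from the monodromy of its open book. It then lowers the trisection parameter $k_1$ to zero by repeated destabilization. The slides involved can create intersections, so one has to check at each stage that a suitable path survives. A second induction lowers $k_2$, a handle decomposition determines $k_3$, and the remaining diagram is then standardized.

Our proof uses the identity $g=k_1+k_2+k_3$ at the outset. It says that exactly $g$ curves are shared by two of the three systems. These curves and their replacements along the path therefore make up the entire diagram. If we work backwards from the last replacement, no slide creates an intersection. Thus the path is read only once and never has to be rebuilt, and we need neither the monodromy nor a handle decomposition.

Three ideas in the argument are already present in~\cite{CIMT}: excluding a curve common to all three systems, destabilizing along a shared curve and its replacement, and deducing disjointness from the order of the edges. Slides of the kind in Lemma~\ref{lem:slide} also appear in~\cite[Section 4]{ANO}. Our contribution is the count and the ordering, which make these slides suffice.

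\subsection*{Organization}
\begin{enumerate}
\item[Section~\ref{sec:prelim}:] We collect the standard facts about relative trisections that we use.
\item[Section~\ref{sec:rL}:] We recall the definition of $\rL$ and describe the paths that realize the value zero.
\item[Section~\ref{sec:zero}:] We prove Theorem~\ref{thm:ball}.
\end{enumerate}

\section{Preliminaries}\label{sec:prelim}

\subsection{Relative trisections}

A $(g,k;p,b)$-\emph{relative trisection}, where $k=(k_1,k_2,k_3)$, splits $X$ into three pieces $X_i\cong\natural_{k_i}S^1\times B^3$. Their common intersection is a surface $\Sigma$ of genus $g$ with $b\ge1$ boundary components. Their pairwise intersections are compression bodies from $\Sigma$ to genus-$p$ pages of an open book on $\partial X$. See~\cite{GK,CGP} for the full definition.

A \emph{diagram} $\D=(\Sigma;\alpha,\beta,\gamma)$ records each compression body by a \emph{system} of $g-p$ disjoint simple closed curves with connected complement. Put
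\[
m_i=g+p+b-1-k_i .
\]
The $i$th of the pairs $(\alpha,\beta)$, $(\beta,\gamma)$, $(\gamma,\alpha)$ can be made \emph{standard} by handleslides. In a standard pair the curves of the two systems are matched so that $m_i$ matched pairs meet once, the other matched pairs are parallel, and there are no further intersections.

A diagram, taken up to handleslides within each system, determines $X$ up to diffeomorphism~\cite[Theorem 3]{CGP}. (The statement there has $k_1=k_2=k_3$, but the proof treats each piece separately.) By van Kampen's theorem, $\pi_1(X)$ is the quotient of $\pi_1(\Sigma)$ by the curves of the diagram; see~\cite[Section 3]{CJM}. Hence
\begin{equation}\label{eq:H1}
H_1(X)\cong H_1(\Sigma)/\langle\alpha,\beta,\gamma\rangle .
\end{equation}
If $p=0$ and $b=1$, the compression bodies are genus-$g$ handlebodies, and inclusion--exclusion gives
\begin{equation}\label{eq:chi}
\chi(X)=\sum_{i=1}^3(1-k_i)-3(1-g)+(1-2g)=1+g-(k_1+k_2+k_3).
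\end{equation}

We regard a system as a set of isotopy classes, so a curve that belongs to two systems is drawn only once. We draw the curves of a diagram in pairwise minimal position and without triple points, for example by perturbing geodesic representatives~\cite[Section 1.2]{FM}.

\subsection{Trisection stabilization}

Take two curves on a torus that meet once. Assign one of them to two of the systems and the other to the third. The result is a genus-one trisection diagram of $S^4$. Connected sum with such a diagram is called \emph{interior stabilization}, and it does not change the $4$-manifold~\cite{GK,MSZ}. The disk with no curves is a diagram of $B^4$, which we call the \emph{empty diagram}.

\section{Relative \texorpdfstring{$\Lc$}{L}-invariant}\label{sec:rL}

\subsection{Definitions}

The definitions in this subsection are those of~\cite[Section 3.1]{CIMT}.

\begin{definition}
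A \emph{cut system} consists of $g-p$ simple closed curves and $2p+b-1$ properly embedded arcs, all disjoint, which cut $\Sigma$ into a disk with $2(g-p)$ holes. The cut systems are the vertices of the complex $HT_p(\Sigma)$. An edge replaces a single member of a cut system, in one of three ways:
\begin{itemize}
\item[i)] a \emph{type $0$} edge replaces a closed curve by a disjoint one;
\item[ii)] a \emph{type $0^\partial$} edge replaces an arc by one with the same endpoints and disjoint interior, subject to a condition at the endpoints that we will not need;
\item[iii)] a \emph{type $1$} edge replaces a closed curve by one that meets it transversely in one point.
\end{itemize}
\end{definition}

\begin{definition}
Let $\delta$ be a path from $v_1$ to $v_7$ through vertices $v_1,\dots,v_7$ in this order, not necessarily distinct. Let $\Gamma_\alpha,\Gamma_\beta,\Gamma_\gamma$ be the sets of vertices that can be reached from $v_1,v_3,v_5$, respectively, by edges of types $0$ and $0^\partial$. The path is \emph{valid} for $\D$ if:
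\begin{itemize}
\item[i)] the closed curves of $v_1,v_3,v_5,v_7$ are $\alpha,\beta,\gamma,\alpha$, and $v_7\in\Gamma_\alpha$;
\item[ii)] the segments $[v_1,v_2]$, $[v_3,v_4]$, $[v_5,v_6]$ lie in $\Gamma_\alpha$, $\Gamma_\beta$, $\Gamma_\gamma$;
\item[iii)] the segments $[v_2,v_3]$, $[v_4,v_5]$, $[v_6,v_7]$, which we call the \emph{legs}, consist of type $1$ edges, and the ends of the $i$th leg form a \emph{good} pair, meaning that they can be joined by exactly $m_i$ type $1$ edges.
\end{itemize}
Writing $|\delta|$ for the number of edges, set
\[
\rL(\D)=\min\{|\delta| : \delta\text{ is valid for }\D\}-(m_1+m_2+m_3).
\]
Then $\rL(X)$ is the least value of $\rL(\D)$ over all diagrams of $X$.
\end{definition}

\subsection{Paths of minimal length}

\begin{lemma}\label{lem:legs}
A valid path $\delta$ has $|\delta|\ge m_1+m_2+m_3$. If equality holds, then $\delta$ consists of its three legs, which run from $\alpha$ to $\beta$ to $\gamma$ to $\alpha$. In that case $\alpha\setminus\beta$ has exactly $m_1$ curves, and the first leg exchanges them, one per edge, for the curves of $\beta\setminus\alpha$. The same holds for the other two legs, with $m_2$ and $m_3$.
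\end{lemma}

\begin{proof}
Edges of types $0$ and $0^\partial$ preserve the span of the closed curves in $H_1(\Sigma;\Q)$. This is clear for type $0^\partial$. The curve inserted by a type $0$ edge lies in the holed disk cut out by the old cut system, so it is homologous to a combination of the old closed curves; the same is true with old and new exchanged.

Handleslides also preserve this span. So the matrix of algebraic intersection numbers between the closed curves at the two ends of the $i$th leg has the same rank as for a standard pair, namely $m_i$. A curve present at both ends gives a zero row. Hence at least $m_i$ of the initial curves are absent at the end, and equally many of the final curves are absent at the start. Each edge removes just one curve and inserts just one, which gives both the inequality and the description of the equality case.
\end{proof}

\section{Topology of manifolds with vanishing relative \texorpdfstring{$\Lc$}{L}-invariant}\label{sec:zero}

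We begin with a criterion for recognizing a stabilization of the empty diagram.

\begin{lemma}\label{lem:slide}
Let $\D$ be a diagram on a genus-$g$ surface with one boundary component. Suppose that its curves can be listed as $c_1,d_1,\dots,c_g,d_g$ so that, for every $j$:
\begin{enumerate}
\item $c_j$ belongs to two of the systems, and $d_j$ to the third;
\item $c_j$ meets $d_j$ transversely in one point;
\item $c_j$ is disjoint from $c_i$ and $d_i$ for all $i<j$.
\end{enumerate}
Then $\D$ is handleslide equivalent to a $g$-fold interior stabilization of the empty diagram.
\end{lemma}

\begin{proof}
Suppose that the sets $c_j\cup d_j$ are not pairwise disjoint, and take the largest $j$ for which $c_j\cup d_j$ meets another of them. Then $c_j$ meets no curve other than $d_j$: it misses the earlier pairs by (3), and the later ones by the choice of $j$. So some curve of another pair crosses $d_j$. Follow $d_j$ from $c_j$ to the first such crossing. Let $a$ be the arc traversed and $x$ the curve reached.

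Since $x$ crosses $d_j$, it does not belong to the system of $d_j$. By (1), every system containing $x$ therefore contains $c_j$. In each such system, slide $x$ over $c_j$ along $a$. Explicitly, a thin neighborhood of $x\cup a\cup c_j$ is a pair of pants, bounded by a copy of $x$, a copy of $c_j$, and the curve $x'$ that replaces $x$. Neither $c_j$ nor the interior of $a$ meets any curve other than $d_j$. Thus $x'$ has the same crossings as $x$, except that the crossing at the end of $a$ has disappeared.

The slide preserves (1)--(3) and lowers the number of crossings, so after finitely many slides the sets $c_j\cup d_j$ are pairwise disjoint. Their neighborhoods are then $g$ disjoint once-punctured tori, each carrying a genus-one diagram of $S^4$. Replacing these tori by disks leaves the empty diagram.
\end{proof}

\begin{theorem}\label{thm:ball}
A rational homology ball $X$ has $\rL(X)=0$ if and only if it is diffeomorphic to $B^4$.
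\end{theorem}

\begin{proof}
The empty diagram and the constant path show that $\rL(B^4)=0$. Conversely, suppose $\rL(X)=0$. Choose a diagram $\D$ of $X$ and a valid path $\delta$ of length $m_1+m_2+m_3$, so that Lemma~\ref{lem:legs} describes $\delta$. We will verify the hypotheses of Lemma~\ref{lem:slide}.

\smallskip
\noindent\textbf{Step 1. Counting the curves.}
No arc or curve belongs to all three of the cut systems $v_1,v_3,v_5$. Indeed, a member of a cut system is nonseparating, so algebraic intersection with it is a nonzero homomorphism $H_1(\Sigma)\to\Z$. For a common member this homomorphism would vanish on $\alpha$, $\beta$ and $\gamma$. By~\eqref{eq:H1}, this contradicts $H_1(X;\Q)=0$.

Type $1$ edges do not change arcs, so there are no arcs at all. That is, $p=0$ and $b=1$. Call a curve \emph{shared} if it belongs to two of the systems. By Lemma~\ref{lem:legs}, the $i$th pair of systems shares $g-m_i=k_i$ curves. Since $\chi(X)=1$, equation~\eqref{eq:chi} gives $k_1+k_2+k_3=g$. So there are exactly $g$ shared curves. They fill $2g$ of the $3g$ places in the three systems, and hence there are exactly $g$ unshared curves.

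\smallskip
\noindent\textbf{Step 2. Ordering the curves.}
By Lemma~\ref{lem:legs}, each shared curve is removed exactly once along $\delta$, on the leg ending at the system that does not contain it. List the shared curves as $c_1,\dots,c_g$ in order of removal, and let $d_j$ be the curve that replaces $c_j$. Then $d_j$ meets $c_j$ once. It belongs to the system at the end of this leg, and to neither of the two systems containing $c_j$. So $d_j$ is unshared. An unshared curve is inserted only once along $\delta$, so the $d_j$ are distinct, and by Step~1 they are all of the unshared curves. This proves (1) and (2).

For (3), let $i<j$. Each of $c_i$ and $c_j$ belongs to two of the three systems, so they have a system in common and are disjoint. If $d_i$ belongs to a system containing $c_j$, then these curves are disjoint as well. Otherwise $d_i$ belongs to the same system as $d_j$, so it is inserted earlier on the same leg. Then $d_i$ and $c_j$ both belong to the vertex just before $c_j$ is removed, and again they are disjoint.

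\smallskip
By Lemma~\ref{lem:slide}, $\D$ is handleslide equivalent to an interior stabilization of the empty diagram. Therefore $X\cong B^4$.
\end{proof}

\begin{remark}
The argument applies to every diagram of a rational homology ball with $\rL(\D)=0$, so every such diagram describes an interior stabilization of the genus-zero trisection of $B^4$. It also applies to a closed rational homology sphere $Y$ with $\Lc(Y)=0$. There $\Sigma$ is closed, there are no arcs, and~\eqref{eq:chi} becomes $\chi(Y)=2+g-(k_1+k_2+k_3)$. The count in Step~1 is unchanged, and we recover the result of Kirby and Thompson~\cite{KT} that $Y\cong S^4$.
\end{remark}

\end{document}
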